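# ON A MAPPING RULE FOR CONSERVATION LAWS AT NULL INFINITY

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

Katz and Lerer obtained the energy, linear momentum and angular momentum at null infinity from a superpotential on a flat background. They had no rule for mapping the spacetime on the background, and their angular momentum remained ambiguous by a supertranslation. We study the rule that every conserved quantity except the rest mass and the spin should vanish. Its supertranslation part is Moreschi's equation for "nice sections", which has been solved until now only under a bound on the luminosity. We prove that it has solutions for arbitrarily strong radiation. If the mass stays away from zero and the news is square integrable in a suitable norm, the whole rule can be satisfied on a cut through any point of null infinity. The nice section with a given origin is unique when the luminosity is less than $6c^5/G$, and the number 6 is optimal. Nice sections that move with the system foliate null infinity for luminosities up to $\frac{10}{3}c^5/G$, but they may cross below $6c^5/G$.

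## 1. Introduction

In the third book of the *Principia*, Newton takes the common center of gravity of the Sun and the planets as the fixed center of his system of the world. Absolute space has no landmarks, so the origin has to come from the bodies themselves. A flat background in general relativity has no landmarks either, and near null infinity its position involves an arbitrary function on the sphere. One may ask whether a radiating system can still fix its own frame.

Katz and Lerer (1997), referred to below as KL, showed that the superpotential of Katz, Bičák and Lynden-Bell (1997) gives the standard energy, linear momentum and angular momentum of Dray and Streubel (1984). They found a slightly different mass center. They stressed that their construction lacks a mapping rule and is therefore exposed to supertranslations.

Two kinds of remedy for supertranslations are known. One is to add compensating terms to the angular momentum [Chen, Wang, Wang and Yau (2021); see Javadinezhad and Porrati (2024) on Lorentz covariance]. The other is to select preferred cuts of null infinity. Moreschi (1988) proposed the "nice sections", on which a certain supermomentum is isotropic. They underlie the intrinsic angular momenta of Moreschi (2003) and of Gallo and Moreschi (2014), and under the name of superrest frames they are used to fix the frame of numerical waveforms [Mitman *et al* (2022); see also Khairnar *et al* (2026)]. These applications rely on the theorems of Moreschi and Dain (1998) and Dain and Moreschi (2000), which require the radiation to be weak enough.

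Here we extend the calculation of KL to supertranslations, and find that it leads directly to Moreschi's condition. We shall call its solutions *rest cuts*. Their *origin* is their translation part. Let $\lambda$ be the largest isotropic-equivalent luminosity seen by Bondi observers at rest with respect to the system, in units of $c^5/G$; the precise definition is [5-3]. We assume that the Bondi momentum is timelike and the Bondi energy bounded. The results are:

**(a)** There is a smooth rest cut with any given origin, however strong the radiation.

**(b)** If $\lambda<6$, this cut is unique and depends smoothly on its origin. The statement is false with any larger constant.

**(c)** If $\lambda\le 10/3$ and the mass has a positive lower bound, every family of rest cuts that advances along its own momentum foliates null infinity. There are vacuum data with $\lambda<6$ for which such cuts cross.

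**(d)** Let the spacetime be empty near infinity, let the mass have a positive lower bound, and let the news satisfy the finiteness condition [5-10]. Then through every point of null infinity there passes a rest cut on which the mass center is at the origin. No smallness is required. This holds both for the mass center of KL and for the standard one.

The best earlier constants were $2.6$ for existence, less than $0.082$ for global uniqueness, and $1.84$ for local ordering. We know of no earlier proof of (d). Details of the comparison are in section 6.

## 2. Superpotential and Conserved Quantities

We use signature $-2$ and units $G=c=1$. A mapping identifies points of the spacetime with points of a flat background, and corresponding points receive the same coordinates. Bars denote background quantities. For any vector field $\xi^\mu$ the superpotential is [KL, equations 2-4 and 2-23]

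$$8\pi\hat J^{\mu\nu}=\sqrt{-g}\,D^{[\mu}\xi^{\nu]}-\sqrt{-\bar g}\,\bar D^{[\mu}\xi^{\nu]}+\xi^{[\mu}\hat k^{\nu]},\qquad \hat k^\mu=\frac{1}{\sqrt{-g}}\bar D_\nu(-g\,g^{\mu\nu}).\tag*{[2-1]}$$

The current $\partial_\nu\hat J^{\mu\nu}$ is conserved whatever $\xi^\mu$ is. For a Killing vector of the background it is the Noether current of matter and gravity.

In retarded coordinates $(u,r,\theta^A)$, $A=2,3$, the conserved quantity on a cut $u={\rm const}$ is

$${\cal P}(\xi)=\lim_{r\to\infty}\oint\hat J^{ur}\,d^2\theta .\tag*{[2-2]}$$

## 3. Elements of the Asymptotic Metric and of its Background

### *(i) The Bondi-Sachs solution*

Let $q_{AB}$ be the metric of the unit sphere, which moves the indices $A,B$, and let $\nabla_A$ be its covariant derivative. Brackets $\langle\ \rangle$ denote the average $\oint d\Omega/4\pi$, and a dot over a symbol denotes $\partial_u$. The metric is

$$ds^2=Ue^{2\beta}du^2+2e^{2\beta}du\,dr-r^2h_{AB}(d\theta^A-W^Adu)(d\theta^B-W^Bdu),\tag*{[3-1]}$$

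with $\det h=\det q$. Writing $C^2=C_{AB}C^{AB}$ and $O_n=O(r^{-n})$, one has [Flanagan and Nichols (2017), section II A]

$$\begin{aligned}
U&=1-\frac{2m}{r}+O_2,\qquad \beta=-\frac{C^2}{32r^2}+O_3,\qquad h_{AB}=q_{AB}+\frac{C_{AB}}{r}+O_2,\\
W^A&=-\frac{\nabla_BC^{AB}}{2r^2}+\frac1{r^3}\left(-\tfrac23N^A+\tfrac1{16}\nabla^AC^2+\tfrac12C^{AB}\nabla^CC_{BC}\right)+O_4 .
\end{aligned}\tag*{[3-2]}$$

The shear $C_{AB}$ is traceless. The coefficients are smooth for all real $u$, and the expansions may be differentiated. We allow outgoing radiation $T_{uu}=\epsilon/r^2+O_3$, $\epsilon\ge0$, which does not alter [3-2], as in Vaidya's solution.

The mass loss formula reads

$$\dot\mu=-\rho,\qquad \mu\equiv m-\tfrac14\nabla_A\nabla_BC^{AB},\qquad \rho\equiv\tfrac18\dot C_{AB}\dot C^{AB}+4\pi\epsilon\ge0 .\tag*{[3-3]}$$

Thus $\rho$ is $4\pi$ times the power radiated per unit solid angle.

Each Bondi frame defines a mapping on the background

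$$d\bar s^2=du^2+2du\,dr-r^2q_{AB}d\theta^Ad\theta^B.\tag*{[3-4]}$$

A mapping rule has to choose among these frames.

### *(ii) Changes of frame*

We fix one Bondi frame for reference. Let $\vec n$ be the unit radial vector and $l=(1,\vec n)$. A translation by a 4-vector $x$ shifts $u$ by $x\cdot l=x^0-\vec x\cdot\vec n$. A cut $u=f(\vec n)$ decomposes as

$$f=x\cdot l+y,\tag*{[3-5]}$$

where $y$ contains only spherical harmonics with $\ell\ge2$. We call $x$ the origin of the cut. We write $\mu(f)$ for the function $\mu(f(\vec n),\vec n)$, and similarly for other fields.

The operator

$${\cal D}=\tfrac14\nabla^2(\nabla^2+2)\tag*{[3-6]}$$

has eigenvalues $d_\ell=\frac14(\ell-1)\ell(\ell+1)(\ell+2)=0,0,6,30,\dots$

A cut $f$ and a future unit timelike vector $V$ determine a new Bondi frame, up to a rotation. At infinity it is given by

$$\tilde u=(u-f)/v,\qquad \tilde q_{AB}=v^{-2}q_{AB},\qquad \tilde l=l/v,\qquad v\equiv V\cdot l .\tag*{[3-7]}$$

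On $\tilde u=0$ the known transformation laws are [Moreschi (1988); Mitman *et al* (2022), equations 13 and 35]

$$\tilde\mu=v^3[\mu(f)+{\cal D}f],\qquad \tilde\rho=v^4\rho(f),\qquad \tilde C_{AB}=v^{-1}[C_{AB}(f)-2\nabla_A\nabla_Bf+q_{AB}\nabla^2f].\tag*{[3-8]}$$

Moreover $\tilde{\cal D}(h/v)=v^3{\cal D}h$ for any function $h$.

The Bondi momentum, mass and velocity of the cut are

$$P_f=\langle l\,\mu(f)\rangle,\qquad M_f=\sqrt{P_f\cdot P_f},\qquad V_f=P_f/M_f .\tag*{[3-9]}$$

### *(iii) The standing assumption*

We assume that on every cut $u={\rm const}$ the momentum is future timelike, and that its energy is at most a constant $E_{\max}$. By [3-3],

$$\int_{-\infty}^{\infty}\langle\rho\rangle\,du\le E_{\max}.\tag*{[3-10]}$$

Let $f$ be any continuous function and let $u\ge\max f$. The vector $P_f-P_u=\langle l\int_f^u\rho\,du'\rangle$ is future causal or zero. Hence $P_f$ is future timelike and $M_f\ge M_u$. Comparison with an earlier constant cut gives $P^0_f\le E_{\max}$.

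If in addition $M_u\ge M_{\min}>0$ for all $u$, the $P_f$ all lie in one compact set of timelike vectors. This extra condition is used only for (c) and (d).

## 4. Globally Conserved Quantities and the Mapping Rule

### *(i) The superpotential on a sphere of finite radius*

Let $\xi^u$ be independent of $r$, and put

$$\partial_W=\partial_u+W^A\partial_A,\qquad \chi=e^{2\beta}q_{AB}h^{AB}-2,\qquad \Theta=e^{-2\beta}r^2h_{AB}(\xi^A-\xi^uW^A)\partial_rW^B .$$

Here $h^{AB}$ is the inverse of $h_{AB}$. The non-zero components of $G^{\mu\nu}\equiv e^{2\beta}g^{\mu\nu}$ are

$$G^{ur}=1,\qquad G^{rr}=-U,\qquad G^{rA}=W^A,\qquad G^{AB}=-e^{2\beta}h^{AB}/r^2 .$$

Consequently $2D^{[u}\xi^{r]}$ is $e^{-4\beta}$ times the curl of $\xi_\mu$ evaluated on the pair $(\partial_r,\partial_W)$. This gives

$$\frac{2\sqrt{-g}\,D^{[u}\xi^{r]}}{r^2\sqrt q}=\xi^u\partial_rU+\partial_r\xi^r-\partial_W\xi^u+2(U\xi^u+\xi^r)\partial_r\beta-2\xi^u\partial_W\beta+\Theta .\tag*{[4-1]}$$

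For the background, the right hand side reduces to $\partial_r\xi^r-\partial_u\xi^u$.

Next, $\hat k^\mu=r^2\sqrt q\,(\bar D_\nu G^{\mu\nu}+2G^{\mu\nu}\partial_\nu\beta)$, and $\bar\Gamma^u_{AB}=-\bar\Gamma^r_{AB}=rq_{AB}$. Therefore

$$\begin{aligned}
\hat k^u/(r^2\sqrt q)&=2\partial_r\beta-\chi/r,\\
\hat k^r/(r^2\sqrt q)&=r^{-2}\partial_r[r^2(1-U)]+\nabla_AW^A+\chi/r+2\partial_W\beta-2U\partial_r\beta .
\end{aligned}\tag*{[4-2]}$$

In [2-1] the derivatives of $U$ and $\beta$ cancel, and we are left with the exact expression

$$\frac{16\pi\hat J^{ur}}{\sqrt q}=2r(1-U)\xi^u+r^2(\xi^u\nabla_AW^A-W^A\nabla_A\xi^u)+r(\xi^u+\xi^r)\chi+r^2\Theta .\tag*{[4-3]}$$

### *(ii) The limit at null infinity*

Let $\alpha$ be any smooth function on the sphere, $Y^A$ a conformal Killing vector, and $\psi=\nabla_AY^A$. Consider

$$\xi^u=\alpha+\tfrac12u\psi,\qquad \xi^r=-\tfrac12r\psi+O_0,\qquad \xi^A=Y^A+S^A/r+O_2 .\tag*{[4-4]}$$

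The Killing vectors of the background are of this form, with $\alpha=x\cdot l$ and $S_A=-\nabla_A\xi^u$.

The averages of the first two terms of [4-3] tend together to $4\langle\xi^u\mu\rangle$. The determinant condition gives $q_{AB}h^{AB}=2+C^2/2r^2+O_3$. Hence $\chi=3C^2/8r^2+O_3$, and the third term tends to $-\frac3{16}\psi C^2$. The last term is

$$r^2\Theta=(rY_A+S_A)\nabla_BC^{AB}+Y^A\left(2N_A-\tfrac3{16}\nabla_AC^2-\tfrac12C_{AB}\nabla_CC^{BC}\right)+O_1 .$$

Its divergent part averages to zero by the conformal Killing equation. The two terms in $C^2$ cancel after an integration by parts. Thus

$${\cal P}(\xi)=\left\langle\xi^u\mu+\tfrac14S_A\nabla_BC^{AB}+\tfrac12Y^A\left(N_A-\tfrac14C_{AB}\nabla_CC^{BC}\right)\right\rangle .\tag*{[4-5]}$$

The standard quantity of Dray and Streubel is, in the same variables [Flanagan and Nichols (2017); Grant, Prabhu and Shehzad (2022)],

$${\cal P}_{\rm st}(\xi)=\left\langle\xi^um+\tfrac12Y^A\left(N_A-\tfrac14C_{AB}\nabla_CC^{BC}-\tfrac1{16}\nabla_AC^2\right)\right\rangle .\tag*{[4-6]}$$

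Whenever $S_A=-\nabla_A\xi^u$, we therefore have

$${\cal P}(\xi)={\cal P}_{\rm st}(\xi)-\tfrac1{32}\langle\psi\,C^2\rangle .\tag*{[4-7]}$$

For Killing vectors this reproduces the conclusion of KL: the momentum and the angular momentum $\vec L$ are standard, and the mass center $\vec Z$, which belongs to Lorentz rotations, differs by a quadratic term.

For a displacement along the time lines of the background, [4-5] gives

$${\cal P}(\alpha\,\partial_u)=\langle\alpha\mu\rangle .\tag*{[4-8]}$$

This is Moreschi's supermomentum; his $\Psi$ is $-\mu$.

### *(iii) The rule*

We ask that on the cut $u=0$ of the frame which defines the mapping

$${\cal P}(\alpha\,\partial_u)=0\quad\hbox{whenever}\quad\langle\alpha\rangle=0,\tag*{[4-9a]}$$

$$\vec Z=0.\tag*{[4-9b]}$$

What remains is the rest mass and $\vec L$, which is then the spin. The rule does not mention the reference frame. The frames it selects, and their masses and spins, are thus unaffected by a change of that frame.

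Condition [4-9a] says that $\tilde\mu$ is constant. The frame is then at rest, so $V=V_f$ and the constant is $M_f$. By [3-8], a rest cut is a solution of

$${\cal D}f+\mu(f)=\nu(P_f),\qquad \nu(P)\equiv\frac{(P\cdot P)^2}{(P\cdot l)^3}.\tag*{[4-10]}$$

This is the nice section equation of Moreschi (1988). For $P=MV$, [3-7] shows that $\langle l\,v^{-3}\rangle$ is the average of $\tilde l$ in the rest frame, which is $V$. Hence

$$\nu(P)>0,\qquad\langle l\,\nu(P)\rangle=P .\tag*{[4-11]}$$

## 5. Solutions of the Mapping Rule

### *(i) Existence of rest cuts*

Let ${\cal G}$ be the inverse of ${\cal D}$ on harmonics with $\ell\ge2$, and zero on the others. By [3-9] and [4-11], $\nu(P_f)-\mu(f)$ has no harmonics with $\ell\le1$. For a given origin $x$, [4-10] is therefore equivalent to

$$y={\cal A}(x,y)\equiv{\cal G}\,[\nu(P_f)-\mu(f)],\qquad f=x\cdot l+y .\tag*{[5-1]}$$

Like Dain and Moreschi (2000), we use Schauder's theorem: a continuous map of a closed convex subset of a Banach space into itself, with precompact image, has a fixed point [Gilbarg and Trudinger (1983)]. The difference is that we estimate the source in the mean, where it is controlled by the energy.

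By [4-11], $\langle|\nu(P_f)|\rangle=P_f^0\le E_{\max}$. By [3-3] and [3-10], $\langle|\mu(f)|\rangle\le\langle|\mu(0)|\rangle+E_{\max}$. The kernel of ${\cal G}$ is continuous and bounded by $4/3$ [see appendix]. So for every $x$ and every continuous $y$,

$$\max|{\cal A}(x,y)|\le\tfrac43\left(\langle|\mu(0)|\rangle+2E_{\max}\right).\tag*{[5-2]}$$

The uniform continuity of the kernel makes the functions ${\cal A}(x,y)$ equicontinuous. They form a precompact set by the Arzelà-Ascoli theorem. The map $y\mapsto{\cal A}(x,y)$ is continuous in the uniform norm because $P_f$ is always timelike. It thus has a fixed point.

For this fixed point ${\cal D}y$ is continuous, so $y$ belongs to the Sobolev space $H^4$. Then $\mu(f)$ is in $H^4$, so $y$ is in $H^8$, and by repetition $y$ is smooth. This proves **(a)**.

### *(ii) Uniqueness*

Define

$$\lambda=\sup\ \rho\,\max(1,V_f\cdot l)^4,\tag*{[5-3]}$$

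the supremum being over all points of null infinity and all cuts $f$. By [3-8], $\rho\,(V_f\cdot l)^4$ is the luminosity in the rest frame of $f$. If the reference frame is at rest with respect to some cut, the 1 may be omitted, and $\lambda$ is an invariant of the spacetime.

Let $T_V$ be the orthogonal projection on the functions $x\cdot l$ for the scalar product $\langle v^{-4}h_1h_2\rangle$. In the frame of $V$, where $h$ is represented by $h/v$, it is the projection on $\ell\le1$. The form $\langle h{\cal D}h\rangle$ has the same value in all frames, and $d_2=6$. Hence for every $V$,

$$\langle h{\cal D}h\rangle\ge6\,\langle v^{-4}(h-T_Vh)^2\rangle .\tag*{[5-4]}$$

The differential of $\nu$ at $P=MV$ is

$$d\nu(\delta P)=v^{-4}\left[4(V\cdot\delta P)V-3\,\delta P\right]\cdot l .\tag*{[5-5]}$$

This is $v^{-4}$ times a translation, so $\langle h\,d\nu\rangle=\langle(T_Vh)\,d\nu\rangle$. Also $\langle l\,d\nu\rangle=\delta P$, by [4-11]. For any function $\sigma$ we thus have

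$$\langle h\,d\nu(\langle l\sigma\rangle)\rangle=\langle\sigma\,T_Vh\rangle .\tag*{[5-6]}$$

Now let $f_0,f_1$ be rest cuts, with momenta $P_0,P_1$. Put

$$h=f_1-f_0,\qquad\rho_*=\int_0^1\rho(f_0+sh)\,ds,\qquad P_s=(1-s)P_0+sP_1=M_sV_s .$$

Then $\mu(f_1)-\mu(f_0)=-\rho_*h$ and $P_1-P_0=-\langle l\rho_*h\rangle$. Subtracting the two equations [4-10] gives

$${\cal D}h-\rho_*h=\int_0^1d\nu_{P_s}(P_1-P_0)\,ds .$$

We multiply by $h$, average, and use [5-6]. The result is an exact identity, which includes the recoil of the system:

$$\langle h{\cal D}h\rangle=\int_0^1\langle\rho_*\,h\,(h-T_{V_s}h)\rangle\,ds .\tag*{[5-7]}$$

The reversed triangle inequality $M_s\ge(1-s)M_0+sM_1$ implies $V_s\cdot l\le\max(V_0\cdot l,V_1\cdot l)$. Hence $\rho_*\le\lambda(V_s\cdot l)^{-4}$, and [5-4] gives

$$\langle\rho_*(h-T_{V_s}h)^2\rangle\le\tfrac\lambda6\langle h{\cal D}h\rangle .$$

If the two cuts have the same origin, $h$ contains only harmonics with $\ell\ge2$, so also $\langle\rho_*h^2\rangle\le\frac\lambda6\langle h{\cal D}h\rangle$. Schwarz's inequality in [5-7] now yields

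$$\langle h{\cal D}h\rangle\le\tfrac\lambda6\langle h{\cal D}h\rangle .$$

For $\lambda<6$ this forces $h=0$.

To see that the solution depends smoothly on $x$, regard ${\cal D}y+\mu(f)-\nu(P_f)$ as a smooth map of $(x,y)$, with $y$ in $H^4$ and values in $L^2$, both restricted to $\ell\ge2$. Its derivative in $y$ is the isomorphism ${\cal D}$ plus a compact operator. An element of its kernel satisfies [5-7] with $\rho_*=\rho(f)$ and $V_s=V_f$, and so vanishes. The derivative is thus invertible, and the implicit function theorem applies.

For $\lambda<6$ the rest cuts therefore form a smooth manifold with global coordinates $x$. This proves **(b)**, apart from the optimality of 6, which is shown in section 6.

### *(iii) Order in time*

Take a rest cut and work in its own frame. Let $\Pi$ be the projection on $\ell\ge2$. By [5-6], the tangent vectors $\gamma$ to the manifold of rest cuts satisfy

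$${\cal D}\gamma=\Pi(\rho\gamma),\qquad0\le\rho\le\lambda<6 .\tag*{[5-8]}$$

A solution without $\ell\le1$ part obeys $6\langle\gamma^2\rangle\le\langle\rho\gamma^2\rangle$ and is zero. The tangent space has four dimensions, so there is exactly one tangent vector of the form $\gamma=1+\eta$ with $\eta=\Pi\eta$. It advances the cut along its own momentum, as proposed by Moreschi (1988). These vectors form a smooth field on the manifold of rest cuts.

Suppose $\lambda\le10/3$. Put $a=5/3$, so that $|\rho-a|\le a$, and write $\|\gamma\|^2=\langle\gamma^2\rangle$. Equation [5-8] becomes

$$({\cal D}-a)\eta=\Pi[(\rho-a)\gamma].$$

It follows that $\frac{13}3\|\eta\|\le\|({\cal D}-a)\eta\|\le\frac53\|\gamma\|$. Since $\|\gamma\|^2=1+\|\eta\|^2$, we get $\|\gamma\|\le13/12$ and $\|({\cal D}-a)\eta\|\le65/36$.

A harmonic of order $\ell$ is bounded by $\sqrt{2\ell+1}$ times its norm. Schwarz's inequality and [A-2] give

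$$\max\eta^2\le\left(\frac{65}{36}\right)^2\sum_{\ell\ge2}\frac{2\ell+1}{(d_\ell-a)^2}<\left(\frac{65}{36}\right)^2\left(\frac{45}{169}+0.019\right)<(0.97)^2 .\tag*{[5-9]}$$

In the reference frame, an integral curve $f_t$ thus satisfies $0.03\,v\le\partial_tf_t\le1.97\,v$, with $v=V_{f_t}\cdot l$. When $M\ge M_{\min}$, $v$ lies between two positive constants. Then $dx/dt$ is bounded, and the curve exists for all $t$. On each generator $f_t$ increases from $-\infty$ to $+\infty$ with positive derivative. This proves the first part of **(c)**.

### *(iv) The mass center*

We now take the spacetime empty near infinity, with $M\ge M_{\min}>0$, and assume

$$\int_{-\infty}^\infty b^2\,du<\infty,\qquad b(u)\equiv\max_{\vec n}\left(|\dot C_{AB}|+|\nabla_C\dot C_{AB}|\right).\tag*{[5-10]}$$

The integral may be as large as one likes. We make no assumption on $\lambda$, so rest cuts need not be unique, and we must solve [4-9a] and [4-9b] together.

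We use two known properties of ${\cal P}_{\rm st}$ [Ashtekar and Streubel (1981), Dray (1985), Wald and Zoupas (2000); see also Grant, Prabhu and Shehzad (2022)]. First, it depends only on the cut and on the generator at null infinity. Second, its change between two cuts is the flux

$${\cal P}_{\rm st}\big|_{u=f}-{\cal P}_{\rm st}\big|_{u=0}=-\frac18\left\langle\int_0^f\dot C^{AB}\left(\xi^u\dot C_{AB}+{\cal L}_YC_{AB}-\tfrac12\psi C_{AB}-2\nabla_A\nabla_B\alpha\right)du\right\rangle .\tag*{[5-11]}$$

Given a cut $f=x\cdot l+y$, write $M=M_f$ and $V=V_f$. For a 4-vector $e$, the linear map

$$\omega_ez=(V\cdot z)\,e-(e\cdot z)\,V$$

generates a Lorentz rotation in the rest frame. Let $Y$ be the conformal Killing vector it induces on the sphere. The generator [4-4] with this $Y$ is tangent to the cut when

$$\alpha=Y^A\nabla_Af-\tfrac12\psi f=\alpha_x+\alpha_y ,\tag*{[5-12]}$$

where the two terms come from $x\cdot l$ and from $y$. The flat Killing vector $z\mapsto\omega_e(z-x)$ preserves the light cone of $x$. Hence $\alpha_x=-(\omega_ex)\cdot l$.

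Define a 4-vector $X$ by requiring that $M\,e\cdot X$ be the value of ${\cal P}_{\rm st}$ on the cut for this generator. Since $\omega_V=0$, we have $X\cdot V=0$. Condition [4-9b] for the standard mass center is $X=0$.

Because $\alpha_x$ is a translation, $\langle\alpha_xm\rangle=\langle\alpha_x\mu\rangle$, and $\nabla_A\nabla_B\alpha_x$ is a pure trace. The terms of [4-6] and [5-11] that contain $\alpha_x$ therefore add up to $\langle\alpha_x\mu(f)\rangle=-P_f\cdot\omega_ex$. We obtain

$$M\,e\cdot X=M\,e\cdot[x-(V\cdot x)V]+{\cal R},\tag*{[5-13]}$$

with

$$\begin{aligned}
{\cal R}={}&J_0(Y)+\langle\alpha_y\,m(0)\rangle-\left\langle\int_0^f(\alpha_y+\tfrac12u\psi)\rho\,du\right\rangle\\
&-\frac18\left\langle\int_0^f\dot C^{AB}({\cal L}_YC_{AB}-\tfrac12\psi C_{AB})\,du\right\rangle+\frac14\left\langle[C^{AB}(f)-C^{AB}(0)]\nabla_A\nabla_B\alpha_y\right\rangle .
\end{aligned}\tag*{[5-14]}$$

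Here $J_0(Y)$ is [4-6] at $u=0$ with $\alpha=0$. To treat the mass center of KL instead, [4-7] and [3-8] tell us to add to ${\cal R}$ the term

$$-\tfrac1{32}\left\langle(\psi-2Y^A\nabla_A\ln v)\,\big|C_{AB}(f)-2\nabla_A\nabla_By+q_{AB}\nabla^2y\big|^2\right\rangle .\tag*{[5-15]}$$

In either case, these formulas define $X$ as a continuous function of $x$ and of $y$ in the space ${\cal C}^3$ of three times continuously differentiable functions.

By [5-10], $\mu$ is bounded on null infinity. The functions $\nu(P_f)$ are bounded too, because $P_f$ stays in a compact set. So all the ${\cal A}(x,y)$ lie in a precompact subset of ${\cal C}^3$ [see appendix]. Let $B$ bound their norms, and restrict $y$ to the ball of radius $B$.

Let $|x|$ be the Euclidean norm of the components of $x$. Then $|f|\le R\equiv\sqrt2|x|+B$. Put $I(R)=\int_{-R}^Rb\,du$. For $|u|\le R$, the shear and its first angular derivatives are bounded by a constant plus $I(R)$. For $e$ in a fixed basis, $Y$ and $\alpha_y$ are bounded together with two derivatives. Inspection of [5-14] and [5-15] then gives

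$$|{\cal R}|\le{\rm const}\left(1+I(R)^2+\int_{-R}^R|u|\,b^2\,du\right).$$

By [A-3] the right hand side is $o(R)$. Consequently

$$X=x-(V\cdot x)V-\varepsilon,\tag*{[5-16]}$$

where the vector $\varepsilon$ is bounded for bounded $x$, and is $o(|x|)$ for large $x$, uniformly in $y$.

Let $(u_0,\vec n_0)$ be any point of null infinity, and let $l_0=(1,\vec n_0)$. Consider the map $(x,y)\mapsto(x',y')$ given by

$$y'={\cal A}(x,y),\qquad x'=x-X+sV,\tag*{[5-17]}$$

the number $s$ being fixed by $x'\cdot l_0+y(\vec n_0)=u_0$. With [5-16],

$$x'=\varepsilon+\frac{u_0-y(\vec n_0)-\varepsilon\cdot l_0}{V\cdot l_0}\,V .$$

Since $V$ stays in a compact set, $x'$ is bounded for bounded $x$ and is $o(|x|)$ for large $x$. The map therefore sends the product of a sufficiently large ball $|x|\le R_0$ with the ball of radius $B$ into itself. It is continuous and its image is precompact, so it has a fixed point.

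At the fixed point, $y={\cal A}(x,y)$, so $f$ is a smooth rest cut. The condition on $s$ gives $f(\vec n_0)=u_0$. Finally $X=sV$ and $X\cdot V=0$, so $X=0$. This proves **(d)**.

## 6. Limiting Examples and Comparison with Earlier Results

### *(i) The number 6 cannot be increased*

Take Vaidya's solution, for which $C_{AB}=0$, $\mu=m(u)$ and $\rho=-\dot m$. Choose $m$ positive and constant for large $|u|$, with $0\le\rho\le6$ everywhere and $m=M-6u$ for $|u|\le1$.

Let $p=\frac12(3\cos^2\theta-1)$. For $f=cp$ with $|c|\le1$,

$${\cal D}f+\mu(f)=6f+M-6f=M .\tag*{[6-1]}$$

All these cuts are rest cuts with origin $x=0$. Adding a large constant to $m$ brings the velocities of all cuts as close to rest as we wish, and hence $\lambda$ as close to 6 as we wish. This completes **(b)**.

The antipodal map is an isometry which preserves each of these cuts and reverses $\vec Z$. They therefore satisfy [4-9b] as well, and they all pass through the points $u=0$, $p=0$. The cut in (d) is thus not unique in general.

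The same threshold holds for the free data of the vacuum equations at null infinity. Let $w(\theta)$ be the square of a smooth function, with $0\le w\le1$. Take it even under the antipodal map, zero near the poles, and equal to 1 outside two small polar caps. Let $\varphi(u)$ be smooth with compact support, $0\le\varphi\le1$, and $\varphi=1$ near $u=0$. For a smooth positive function $F$ on the sphere, choose the orthonormal components

$$\dot C_{\hat\theta\hat\theta}=-\dot C_{\hat\phi\hat\phi}=2\varphi\sqrt{Fw},\qquad\dot C_{\hat\theta\hat\phi}=0,\qquad\mu(0)=M={\rm const}.\tag*{[6-2]}$$

Then $\rho=\varphi^2Fw$. For large $M$ the standing assumption holds, and $\lambda\to\max Fw$ as $M\to\infty$.

Take for $F$ the constant

$$F=\min\ \langle h{\cal D}h\rangle/\langle wh^2\rangle,$$

the minimum being over even functions of zero average. It is at least 6. The trial function $p$ shows that it tends to 6 as the caps shrink. A minimizer is smooth and satisfies ${\cal D}h=F(wh-\langle wh\rangle)$. For $f=ch$ with $c$ small, ${\cal D}f+\mu(f)$ is then constant. We again have a continuum of rest cuts with one origin.

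### *(ii) Rest cuts may cross while they are still unique*

Choose a smooth $g(\theta)\ge1$, so strongly peaked on the circles $p=\frac12$ that

$$c_*\equiv-\langle gp\rangle/\langle gp^2\rangle<-\tfrac32 .$$

This is possible because the limiting value is $-2$. Put $F=6-\delta g$, with $\delta>0$ small. The solution $\gamma=1+\eta$ of [5-8] with $\rho=F$ is the unique minimizer, among $\eta=\Pi\eta$, of

$$\langle\eta({\cal D}-6)\eta\rangle+\delta\,\langle g(1+\eta)^2\rangle .\tag*{[6-3]}$$

Being unique, it is axisymmetric.

Comparison with $\eta=0$ gives $\langle\eta({\cal D}-6)\eta\rangle\le\delta\langle g\rangle$. As $\delta\to0$, the part of $\eta$ with $\ell\ge3$ therefore tends to zero in $H^2$, and hence uniformly. Variation along $p$ gives $\langle g(1+\eta)p\rangle=0$. Thus $\eta\to c_*p$ uniformly, and we can fix $\delta$ so that $\gamma<0$ at the poles.

Now replace $F$ by $Fw$. The form $\langle\eta{\cal D}\eta\rangle-\langle Fw\eta^2\rangle$ is at least $\frac\delta6\langle\eta{\cal D}\eta\rangle$ for every $w$, and $Fw\to F$ in $L^2$ as the caps shrink. The solutions thus converge in $H^2$. For small caps $\gamma$ is still negative at the poles.

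With $M$ large, the data [6-2] have $\lambda<6$, and $u=0$ is a rest cut. As it is advanced along its momentum, it moves to the future on average and to the past at the poles. This completes **(c)**.

### *(iii) Earlier results*

Dain and Moreschi (2000) assume $M\ge M_{\min}>0$ and bounded energy. They prove existence if $\sup\rho<\sqrt{27/4}\simeq2.6$. Result (a) needs neither this bound nor $M_{\min}$.

They prove uniqueness if

$$\sup\rho<\frac{\sqrt{27}}{4\,[1+(2K)^4]},\qquad K=\frac{E_{\max}}{M_{\min}}+\sqrt{\frac{E_{\max}^2}{M_{\min}^2}-1}.\tag*{[6-4]}$$

Since $V_f\cdot l\le K$, condition [6-4] implies $\lambda<\sqrt{27}/64<0.082$. Result (b) replaces this by the optimal constant.

Moreschi and Dain (1998) conjectured that, under mild hypotheses, rest cuts exist for every origin and are ordered in time. They proved the ordering locally, for displacements along the momentum, when $\rho<\sqrt{27/8}\simeq1.84$, and left open whether this value is the best. We have found that existence holds with no restriction on the luminosity, while the ordering does need one. The best constant for the ordering is at least $10/3$ and strictly less than 6.

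The idea of singling out the center of mass cut through a given point is due to Moreschi (2003), who used a different expression for the mass center. His argument matches three conditions with three translations. Result (d) proves that the conditions can be solved, for the Noether and the standard expressions.

Equation [4-7] is not new for Killing vectors. Besides KL, the same expression for the Lorentz quantities was found with a background by Chruściel, Jezierski and Kijowski (2002), as noted by Flanagan and Nichols (2017). The function $\mu$ also appears at an intermediate stage in KL [their equation 5-20], where its shear term drops out of the ten conserved quantities.

## 7. Concluding Remarks

The superpotential [2-1] supplies both the conserved quantities at null infinity and a condition that places the background. For $\lambda<6$, the mappings that satisfy [4-9a] are labelled by an origin and a rotation, exactly like the rest frames of special relativity, and no supertranslation freedom is left. Under the assumptions of (d), whatever the luminosity, each point of null infinity lies on a cut where the conserved quantities reduce to a mass and a spin.

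Three questions remain open. We have not found the exact luminosity at which rest cuts begin to cross. We have not given conditions for the cut in (d) to be unique, although [6-1] shows that some are needed. Finally, the rule fixes the mapping only near infinity. This is enough for the total quantities, but their distribution among the sources still depends on how the mapping is continued inwards.

## Appendix

### *(i)*

With ${\sf P}_\ell$ the Legendre polynomials, the kernel of ${\cal G}$ with respect to $d\Omega/4\pi$ is $\sum_{\ell\ge2}(2\ell+1)d_\ell^{-1}{\sf P}_\ell(\vec n\cdot\vec n')$. Its coefficients telescope:

$$\frac{2\ell+1}{d_\ell}=\frac4{\ell^2-1}-\frac4{(\ell+1)^2-1},\qquad\sum_{\ell\ge2}\frac{2\ell+1}{d_\ell}=\frac43,\qquad\sum_{\ell\ge3}\frac{2\ell+1}{d_\ell}=\frac12 .\tag*{[A-1]}$$

Since $|{\sf P}_\ell|\le1$, the series converges uniformly. The kernel is continuous and bounded by $4/3$.

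By elliptic regularity, ${\cal G}$ also maps $L^4$ boundedly into the Sobolev space $W^{4,4}$. In two dimensions this space is compactly embedded in ${\cal C}^3$. Thus ${\cal G}$ is a compact operator from continuous functions to ${\cal C}^3$.

### *(ii)*

For $a=5/3$, the term $\ell=2$ of the sum in [5-9] is $45/169$. For $\ell\ge3$ we have $d_\ell\ge30$ and $d_\ell-a\ge\frac{17}{18}d_\ell$. By [A-1],

$$\sum_{\ell\ge3}\frac{2\ell+1}{(d_\ell-a)^2}\le\left(\frac{18}{17}\right)^2\frac1{60}<0.019 .\tag*{[A-2]}$$

### *(iii)*

Let $\tau(L)=\int_{|u|>L}b^2\,du$. For $R>L$, Schwarz's inequality gives $I(R)\le I(L)+\sqrt{2R\,\tau(L)}$. Also $\int_{-R}^R|u|b^2du\le L\,\tau(0)+R\,\tau(L)$. Letting first $R$ and then $L$ tend to infinity, we find

$$I(R)^2=o(R),\qquad\int_{-R}^R|u|\,b^2\,du=o(R).\tag*{[A-3]}$$

## References

Ashtekar A & Streubel M 1981. *Proc. R. Soc. London* **A376** 585

Chen P-N, Wang M-T, Wang Y-K & Yau S-T 2021. *Adv. Theor. Math. Phys.* **25** 777

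Chruściel P T, Jezierski J & Kijowski J 2002. *Hamiltonian Field Theory in the Radiating Regime* (Springer, Berlin)

Dain S & Moreschi O M 2000. *Class. Quantum Grav.* **17** 3663 (gr-qc/0203048)

Dray T 1985. *Class. Quantum Grav.* **2** L7

Dray T & Streubel M 1984. *Class. Quantum Grav.* **1** 15

Flanagan É É & Nichols D A 2017. *Phys. Rev. D* **95** 044002 (arXiv:1510.03386)

Gallo E & Moreschi O M 2014. *Phys. Rev. D* **89** 084009 (arXiv:1404.2475)

Gilbarg D & Trudinger N S 1983. *Elliptic Partial Differential Equations of Second Order* (Springer, Berlin) p. 280

Grant A M, Prabhu K & Shehzad I 2022. *Class. Quantum Grav.* **39** 085002 (arXiv:2105.05919)

Javadinezhad R & Porrati M 2024. *Phys. Rev. Lett.* **132** 151604

Katz J, Bičák J & Lynden-Bell D 1997. *Phys. Rev. D* **55** 5957

Katz J & Lerer D 1997. *Class. Quantum Grav.* **14** 2249 (equation numbers refer to the preprint of December 1996)

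Khairnar A *et al* 2026. arXiv:2603.24661

Mitman K *et al* 2022. *Phys. Rev. D* **106** 084029 (arXiv:2208.04356)

Moreschi O M 1988. *Class. Quantum Grav.* **5** 423

Moreschi O M 2003. gr-qc/0305010

Moreschi O M & Dain S 1998. *J. Math. Phys.* **39** 6631; erratum **40** 6126 (gr-qc/0203075)

Wald R M & Zoupas A 2000. *Phys. Rev. D* **61** 084027
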